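\documentclass[a4paper,11pt]{scrartcl}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\term}[1]{\textsf{#1}}
\newcommand{\dg}{^\circ}

\title{A duality on the hex clusters of the Spectre tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We encode Spectre tilings by integers placed on a triangular lattice, subject to rules that are invariant under an affine involution. This gives a short proof that Spectre tilings exist and are uniquely hierarchical. It uses no computer and no enumeration of patches.
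\end{abstract}

\tableofcontents

\section{Introduction}

This article is about Tile(1,1), the equilateral 14-gon introduced as a chiral aperiodic monotile by Smith, Myers, Kaplan and Goodman-Strauss \cite{chiral}. Following \cite{Ch} we call it the \term{Spectre}. A \term{Spectre tiling} is a tiling of the whole plane by translated and rotated copies of it.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
\draw[thick,fill=black!10] (.866,-.5)--(1.549,-.317)--(1.366,.366)--(1.866,.866)--(1.366,1.366)--(.683,1.183)--(0,1)--(-.183,.317)--(-.866,.5)--(-1.366,0)--(-.866,-.5)--(-.183,-.317)--(0,-1)--(.683,-1.183)--cycle;
\draw[dashed] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw[dashed] (330:1)--++(60:1)--++(0,1)--(30:1);
\begin{scope}[shift={(4.6,0)}]
\draw (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
\draw (330:1)--++(60:1)--++(0,1)--(30:1);
\foreach \ang in {0,120,240} \node at (\ang:.68) {$-$};
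\foreach \ang in {60,180,300} \node at (\ang:.68) {$+$};
\node at (1.116,.433) {$+$};
\node at (.8,.8) {$2$};
\foreach \ang/\lab in {90/1,150/0,210/1,270/0,330/-1} \node at (\ang:1.25) {$\lab$};
\end{scope}
\end{tikzpicture}
\caption{Left: the Spectre and its decoration. Right: signs of the sides and labels of the corners.}\label{fig:tile}
\end{figure}

Spectre tilings exist and are \emph{uniquely hierarchical}: their tiles can be grouped, in only one way, into patches that are arranged like a tiling by the reflected Spectre, and so on indefinitely. The proof in \cite{chiral} rests on a computer enumeration. Ch\'eritat \cite{Ch} gave a proof by hand. He lists the possible clusters of tiles with their interfaces, encodes them by marked triangles, groups the triangles into packs, and lists the clusters traced by the packs, to find the first list again, reflected. Each list requires a long case analysis on pictures.

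Here neither list is needed. Their agreement is replaced by a symmetry of a few equations.

\subsection{Decoration}

The Spectre can be decorated by a regular hexagon, or \term{hex}, and a rhomb (Figure~\ref{fig:tile}). In a tiling, the gaps between the decorations are squares. The hexes come in two orientations, which we colour blue and yellow. We do not assume that one colour is rarer than the other.

\subsection{Compaction, duality}

The yellow hexes are linked by chains of squares and rhombs, like the vertices of a triangular lattice. Each triangle contains a triangular cluster of blue hexes, possibly empty. We compact this picture into a \emph{diagram}, which records a size $k$ for each triangle and a label $c$ for each corner. The main observation is that the rules obeyed by diagrams are invariant under
\[ k\mapsto 2-k,\qquad c\mapsto 1-c, \]
up to a reflection. Exchanging the two colours is a second involution. Alternating the two moves up or down the hierarchy.

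\subsection{Summary of main results}

\begin{theorem*}
Spectre tilings exist and are uniquely hierarchical. More precisely, there is a substitution $\sigma$, producing patches of $8$ or $9$ tiles, which is a bijection from the tilings by the reflected Spectre to the Spectre tilings, both taken up to translation. Its iterates define two supertiles of each level $n\geq1$, with at least $7^n$ tiles. Every Spectre tiling has exactly one hierarchy of partitions into these supertiles, and has no translation period.
\end{theorem*}

The steps are as follows.
\begin{enumerate}
\item Tilings are equivalent to diagrams (Propositions~\ref{prop:pieces} and~\ref{prop:diagram}).
\item The dual of a diagram is a reflected diagram (Proposition~\ref{prop:dual}).
\item Each tiling has one \emph{large} and one \emph{small} diagram, one for each colour, and duality exchanges large and small (Proposition~\ref{prop:odd}).
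\item Starting from a periodic diagram with defects, the two involutions dilute the defects. This gives existence (Corollary~\ref{cor:exist}).
\item Duality is a substitution (Proposition~\ref{prop:sub}). This gives the unique hierarchy and non-periodicity (Corollaries~\ref{cor:hier} and~\ref{cor:nonper}).
\end{enumerate}
The further tilesets of \cite{Ch}, and its results on partitions without dots, are not treated here.

\subsection{Acknowledgements}

No earlier result on the Spectre is assumed, but several ideas are borrowed. The decoration is attributed in \cite{Ch} to Yoshiaki Araki. It also appears in the work of James Smith \cite{jS}, who finds triangular clusters of 1, 3 and 6 hexes for the Turtle. The closest work is \cite{Ch}, from which we take the two colours, the triangular lattice of odd tiles, and the clusters with their tips and antennae. Our four labels are a numerical version of its tip types, and its relation $b=3y+jg$ between three levels of coordinates suggested the duality. The alternation of two kinds of angles, and the idea of patches of 8 or 9 tiles around the odd tiles, come from \cite{chiral}.

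Ribbons are the classical tool of de Bruijn \cite{dB}. Their role is close to that of the Ammann bars in \cite{AA,jS}. Periodic approximants are a standard device in the study of quasicrystals. For other recent decompositions of Spectre tilings see \cite{IST,Ta}.

To our knowledge, the duality of diagrams and the proof built on it are new.

\section{Analysis}

We write $\rho=e^{i\pi/3}$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise. Every statement has a mirror version for the reflected Spectre, in which clockwise and anticlockwise are exchanged, as are $\rho$ and $\bar\rho$.

\subsection{The Spectre and the three pieces}

We use three \term{pieces}, with signed sides of length $1$:
\begin{itemize}
\item the hex, whose sides are alternately $+$ and $-$;
\item the rhomb with angles $30\dg$ and $150\dg$, whose sides are all $+$;
\item the square, whose sides are all $-$.
\end{itemize}
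A rhomb may be \term{glued} to a $-$ side of a hex. If $u$ is the outward normal of that side, we require the rhomb to have a side parallel to $u\rho$.

A \term{dent} is a right isosceles triangle whose hypotenuse is a side of a piece. Take a hex with a glued rhomb, add an outward dent on each of the six free $+$ sides, and cut an inward dent out of each of the two free $-$ sides. The result is the Spectre (which of the two mirror images gets the name is immaterial). Its angles, in degrees, are
\[240,\ 90,\ 240,\ 90,\ 120,\ 180,\ 120,\ 270,\ 120,\ 90,\ 120,\ 270,\ 120,\ 90.\]
The multiples of $90$ are at the apexes of the dents, and the flat angle is made of two outward dents.

\begin{definition}
An \term{assembly} is an edge-to-edge tiling of the plane by the pieces, with $+$ always facing $-$, in which each rhomb is glued to exactly one hex and each hex to at most one rhomb. A hex with no rhomb is called \term{bare}. We require bare hexes to be \term{isolated}, that is, to share no side with another hex.
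\end{definition}

Bare hexes are only used to prove existence.

\begin{proposition}\label{prop:pieces}
The decoration is a bijection from the Spectre tilings to the assemblies without bare hexes.
\end{proposition}
\begin{proof}
Multiples of $90\dg$ and of $120\dg$ cannot be mixed to make $360\dg$. So at a vertex of angle $120\dg$ or $240\dg$, every tile present has a vertex of that kind. Each of the 14 edges has such an end, hence a Spectre tiling is edge-to-edge. At the apex of a dent, either an outward dent fills an inward one, or four outward dents form a square. Cutting along the hypotenuses gives an assembly.

Conversely, take an assembly without bare hexes. At each unglued edge, take a dent from the piece on the $-$ side and give it to the piece on the $+$ side. The squares vanish, the glued pairs become Spectres, and almost every point is still covered exactly once.
\end{proof}

Up to a rotation, each side in an assembly is either parallel to a power of $\rho$, and called \term{blue}, or perpendicular to one, and called \term{yellow}. A hex has a single colour, which we also give to its tile. A square or a rhomb has two sides of each colour. A quarter turn exchanges the colours, so whatever we prove for one holds for the other.

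\subsection{Ribbons and chains}

Starting from a yellow side, cross pieces from each side to the opposite one, in both directions. This gives a \term{yellow ribbon}, made of yellow hexes and quadrilaterals. We draw it as the polygonal line through the midpoints of the sides it crosses. Its \term{direction} $u$ is the forward unit normal of these sides, a power of $\rho$. Opposite sides of a hex have opposite signs, so \emph{squares and rhombs alternate along a ribbon}, if we ignore the hexes.

The blue sides of a quadrilateral of the ribbon are given by one of three vectors:
\[ S=u,\qquad R=u\bar\rho,\qquad E=u\rho. \]
We use the same letters for the quadrilaterals; they do not depend on the way the ribbon is travelled. Type $S$ is the square. By the gluing convention, a rhomb $R$ is glued to a blue hex, on one side of the ribbon or the other. A rhomb $E$ is glued to a yellow hex, just before or just after it in the ribbon.

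\begin{proposition}\label{prop:lattice}
The yellow ribbons form a copy of the triangular lattice. Its vertices are the yellow hexes, its edge of direction $u$ leads to the next hex on the ribbon of direction $u$, and its triangles are the complementary regions of the ribbons.
\end{proposition}

The proof is deferred to Section~\ref{ss:pf-lattice}.

The quadrilaterals along an edge of this lattice form a \term{chain}, possibly empty, which we read as a word in $S,R,E$. We travel around each triangle anticlockwise, so each of its corners has an \term{incoming} and an \term{outgoing} side.

Each corner of a triangle contains one corner of a yellow hex. We give it a \term{label}: $0$ if the outgoing chain leaves the hex through a $-$ side, and $1$ if through a $+$ side. There are two exceptions. The label is $2$ if the outgoing side is the one where the hex is glued, and $-1$ if the incoming side is. Anticlockwise around a hex, the labels therefore read
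\begin{equation}\label{eq:star}
2,\,1,\,0,\,1,\,0,\,-1\qquad\text{or, if the hex is bare,}\qquad 1,\,0,\,1,\,0,\,1,\,0.
\end{equation}
In the first case we put an \term{arrow} on the edge between $-1$ and $2$, to record where the rhomb is. We write $c\to c'$ for a side of a triangle that goes from label $c$ to label $c'$.

Define words $A_c$ and $B_c$ as follows, where $\emptyset$ is the empty word.
\[
\begin{array}{c|cccc}
c&2&1&0&-1\\\hline
A_c&ES&S&\emptyset&R^{-1}\\
B_c&RS&R&\emptyset&E
\end{array}
\]

\begin{lemma}\label{lem:word}
The words that the signs and gluings allow on a side $c\to c'$ are the reduced forms of $A_c(RS)^kB_{c'}$, $k\in\Z$, that contain no inverse letter. Their numbers of letters $R$, $S$ and $E$ are
\begin{equation}\label{eq:rsm}
r=k-[c=-1]+[c'\geq1],\qquad s=k+[c\geq1]+[c'=2],\qquad m=[c=2]+[c'=-1].
\end{equation}
There is no inverse letter if and only if $r,s\geq0$.
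\end{lemma}
\begin{proof}
There is an $E$ at the start exactly when $c=2$, one at the end exactly when $c'=-1$, and no other. Delete them. The signs say that what remains is a forward path, possibly empty, on the zigzag $\cdots RSRS\cdots$. It starts at the beginning of an $R$ if and only if $c=0$, and it stops at the end of an $R$ if and only if $c'=1$. As $k$ ranges over $\Z$, the words $A_c(RS)^kB_{c'}$ without their $E$'s give all the paths with such ends, forward or backward.
\end{proof}

\subsection{Clusters}

For $k\geq1$, let $\mathrm T_k$ be the triangular array of hexes with $k$ hexes along each side. For $k\leq0$, let it be empty.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85,font=\small]
\foreach \px/\py in {1/0,2.5/-.866,2.5/.866}
 {\begin{scope}[shift={(\px,\py)}]
  \draw[fill=blue!20] (0:1)--(60:1)--(120:1)--(180:1)--(240:1)--(300:1)--cycle;
  \end{scope}}
\foreach \px/\py in {-2.366/-1.366,4.366/-3.098,2/2.732}
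 {\begin{scope}[shift={(\px,\py)}]
  \draw[fill=yellow!45] (30:1)--(90:1)--(150:1)--(210:1)--(270:1)--(330:1)--cycle;
  \end{scope}}
\begin{scope}[shift={(-1.5,-.866)}]
\foreach \px/\py/\ang/\lab in {0/0/60/E,.5/.866/0/S,1.5/.866/-60/R,2/0/0/S,3/0/-60/R,3.5/-.866/0/S,4.5/-.866/-60/R}
 {\draw (\px,\py)--++(\ang:1)--++(0,-1)--++(\ang:-1)--cycle;
  \path (\px,\py)++(\ang:.5)++(0,-.5) node {$\lab$};}
\end{scope}
\begin{scope}[shift={(3.5,-2.598)},rotate=120]
\foreach \px/\py/\ang/\lab in {0/0/0/S,1/0/-60/R,1.5/-.866/0/S,2.5/-.866/-60/R,3/-1.732/0/S,4/-1.732/60/E}
 {\draw (\px,\py)--++(\ang:1)--++(0,-1)--++(\ang:-1)--cycle;
  \path (\px,\py)++(\ang:.5)++(0,-.5) node {$\lab$};}
\end{scope}
\begin{scope}[shift={(2,1.732)},rotate=240]
\foreach \px/\py/\ang/\lab in {0/0/0/S,1/0/-60/R,1.5/-.866/0/S,2.5/-.866/-60/R,3/-1.732/0/S}
 {\draw (\px,\py)--++(\ang:1)--++(0,-1)--++(\ang:-1)--cycle;
  \path (\px,\py)++(\ang:.5)++(0,-.5) node {$\lab$};}
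\end{scope}
\foreach \px/\py in {0/0,3/-1.732,3/1.732} \fill (\px,\py) circle (.09);
\node at (-1.85,-1.07) {$2$};
\node at (3.85,-2.8) {$1$};
\node at (2,2.2) {$-1$};
\end{tikzpicture}
\caption{A triangle of size $2$ with labels $2,1,-1$. The dots are the tips.}\label{fig:tri}
\end{figure}

\begin{lemma}\label{lem:cluster}
Three chains as in Lemma~\ref{lem:word} close up around a triangle if and only if they have the same $k$. Then $k\geq-1$, and the closed path along their inner borders reduces, by erasing backtracks, to the boundary of a $\mathrm T_k$.
\end{lemma}
\begin{proof}
After a side of direction $u$ comes a side of direction $u\rho^2$, whose steps are
\[S'=-R,\qquad R'=E,\qquad E'=-S.\]
So at each corner the path $A_c$ of the outgoing side retraces the path $B_c$ of the incoming side. What remains is $(RS)^{k_0}(R'S')^{k_1}(R''S'')^{k_2}$. The vectors $R+S$, $R'+S'$, $R''+S''$ differ by rotations of $120\dg$, so the path closes if and only if $k_0=k_1=k_2=k$.

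Since $r\geq0$ we have $k\geq-1$. For $k\geq1$ the path is the boundary of $\mathrm T_k$. For $k=0$ it is empty. For $k=-1$ it cancels completely, because $S'=-R$.
\end{proof}

We call $k$ the \term{size} of the triangle. The path $A_c$ leads from the yellow hex to a \term{tip} (Figure~\ref{fig:tri}). In an assembly, the closed path above is the sum of the boundaries of the blue hexes inside the triangle. Taking winding numbers, we see that these hexes form exactly the $\mathrm T_k$. We call it the \term{cluster} of the triangle.

When $k\geq1$, each corner has a \term{corner hex} in the cluster; for $k=1$ it is the same hex three times. Along a side $c\to c'$ the picture is as follows.
\begin{itemize}
\item The $j$-th hex of the cluster borders the $R$ of the $j$-th factor $RS$. If $c=-1$, the first of these $R$'s is missing from the chain.
\item If $c'\geq1$, the chain has a last, \term{extra} $R$, which borders no hex of this cluster.
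\end{itemize}

\subsection{Interface between clusters}

Consider an edge of the lattice. Throughout the article, it is the side $c\to c'$ of a triangle of size $k$, and the side $d\to d'$ of a triangle of size $\ell$. Then $(d',c)$ and $(c',d)$ are pairs of consecutive labels in \eqref{eq:star}. There are five such pairs. Put $\mu(c)=[c\in\{0,1\}]$ and consider the following table.
\begin{equation}\label{eq:table}
\begin{array}{c|ccccc}
(x,y)&(-1,2)&(2,1)&(1,0)&(0,1)&(0,-1)\\\hline
\theta=[x\geq1]+[y=-1]&0&1&1&0&1\\
\eta=\mu(y)-\mu(x)&0&1&0&0&-1
\end{array}
\end{equation}
The two triangles must give the same $r$. By \eqref{eq:rsm} this means
\begin{equation}\label{eq:jump}
\ell=k-\theta(d',c)+\theta(c',d).
\end{equation}
In particular $|k-\ell|\leq1$.

We now find the rhomb to which each blue hex is glued.

\begin{lemma}\label{lem:glue}
In an assembly, every triangle has size $k\leq3$. Moreover:
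\begin{enumerate}
\item[(i)] If $k\geq1$, a corner hex with label $0$ or $1$ is glued on its outgoing side.
\item[(ii)] If $k\geq2$, a corner hex with label $2$ or $-1$ is glued on its incoming side.
\item[(iii)] If $k=3$, the middle hex of each side is glued on that side.
\item[(iv)] If $k=1$, the labels are $(2,2,1)$, $(-1,-1,0)$, $(2,2,2)$ or $(-1,-1,-1)$. The hex is bare exactly in the last two cases.
\end{enumerate}
\end{lemma}
\begin{proof}
If $k\geq2$, no hex of the cluster is isolated, so each is glued to a rhomb that it borders. This gives $k\leq3$ and (iii).

(i) Let $c\in\{0,1\}$. The first $R$ of the chain borders our corner hex, and we show that it cannot be glued on the other side. This is clear if $\ell\leq0$. It is also clear if $d'\geq1$, since it is then the extra $R$ of the other triangle. That settles $c=0$. There remains $(d',c)=(0,1)$. The rhomb then borders a corner hex with label $0$ along its incoming side, and we have just seen that such a hex is glued on its outgoing side.

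(ii) If $c=-1$, the outgoing $R$ is missing, and only the incoming one is left. If $c=2$, then $d'=-1$ and $\ell\geq k\geq2$ by \eqref{eq:jump}. So the outgoing $R$ is taken by the corner hex with label $d'=-1$.

(iv) By (i), a triangle of size $1$ has at most one label in $\{0,1\}$. Suppose it has a side with $c\leq0$ and $c'\geq1$. The table gives $d,d'\in\{0,1\}$ and $\ell=1$, which contradicts the previous sentence. So the labels are all $\geq1$ or all $\leq0$, and this leaves the four triples. In the first two, the hex is glued by (i). For $(-1,-1,-1)$, each side has $r=0$. For $(2,2,2)$, each side has $r=2$ and faces a side $1\to-1$ with $\ell=2$, whose corner hexes take both rhombs by (i) and (ii).
\end{proof}

The number of hexes of a cluster that are glued on its side $c\to c'$ is therefore
\begin{equation}\label{eq:a}
a=\begin{cases}
0&\text{if }k\leq0,\\
\mu(c)&\text{if }k=1,\\
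k-1+\mu(c)-\mu(c')&\text{if }k\geq2.
\end{cases}
\end{equation}
We write $\tilde a$ for the same quantity in the triangle across the edge.

\subsection{Equivalent diagrams}

\begin{definition}
A \term{diagram} is a triangular lattice with corner labels as in \eqref{eq:star} and a size in $\{-1,0,1,2,3\}$ for each triangle, such that:
\begin{enumerate}
\item[(D1)] each triangle of size $1$ has one of the four triples of labels of Lemma~\ref{lem:glue}(iv);
\item[(D2)] on each edge, the two triangles give the same $r$, and $r=a+\tilde a$.
\end{enumerate}
Here $r$ and $a$ are defined by \eqref{eq:rsm} and \eqref{eq:a}. The \term{defects} are the vertices without an arrow and the triangles of size $1$ with three equal labels.
\end{definition}

In a diagram the two triangles also give the same $s$ and $m$. Indeed \eqref{eq:rsm} yields
\begin{equation}\label{eq:sr}
s-r=1-[c=0]-[c'=1],
\end{equation}
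and in each pair $(x,y)$ of the table, $y=0$ is equivalent to $x=1$, and $y=2$ to $x=-1$.

\begin{proposition}\label{prop:diagram}
The yellow ribbons of an assembly define a diagram, whose defects correspond to the bare hexes. It determines the assembly up to translation. Conversely, a diagram comes from an assembly if it has no defect, or if $r\geq1$ on all its edges.
\end{proposition}

The direct statement follows from Lemmas~\ref{lem:word}, \ref{lem:cluster} and~\ref{lem:glue}, since each $R$ is glued on exactly one side. The converse is proved in Section~\ref{ss:pf-converse}.

An assembly thus has a \term{yellow diagram} and, in the same way, a \term{blue diagram}. Since the pieces are recovered from either one, the translations preserving the assembly correspond to those preserving either diagram.

\subsection{Duality}

The \term{dual} $D^*$ of a diagram $D$ is obtained by replacing each size $k$ by $2-k$ and each label $c$ by $1-c$. We read it with the mirror conventions, and mark its quantities with a star.

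\begin{proposition}\label{prop:dual}
The dual of a diagram is a reflected diagram, with the same arrows and the same defects. On each edge,
\[ r^*=3-s,\qquad s^*=3-r,\qquad m^*=m. \]
\end{proposition}
\begin{proof}
Each sequence \eqref{eq:star} is unchanged when we reverse it and apply $c\mapsto1-c$. The range of sizes and the list in (D1) are preserved too. Triangles are now travelled clockwise, so the side $c\to c'$ becomes $(1-c')\to(1-c)$. The three formulas follow from \eqref{eq:rsm}. In particular the two triangles along an edge give the same $r^*$.

It remains to prove that $r^*=a^*+\tilde a^*$. As $\mu(1-c)=\mu(c)$, formula \eqref{eq:a} gives, for every $k$,
\[ a-a^*=k-1+\mu(c)-\mu(c'). \]
Adding the same identity for the other triangle,
\[ (a+\tilde a)-(a^*+\tilde a^*)=k+\ell-2+\eta(d',c)+\eta(c',d). \]
On the five columns of \eqref{eq:table} we have
\[ \eta(x,y)=[x=2]-[y=-1]=[x\geq1]+[y\geq1]-1. \]
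Use the first expression for $(d',c)$ and the second for $(c',d)$. The right-hand side above becomes
\[ \bigl(k-[c=-1]+[c'\geq1]\bigr)+\bigl(\ell+[d\geq1]+[d'=2]\bigr)-3=r+s-3=r-r^*. \]
Since $a+\tilde a=r$, we are done.
\end{proof}

As $a^*$ and $\tilde a^*$ are non-negative, $s\leq3$ in every diagram. By \eqref{eq:rsm}, \emph{the labels of a triangle of size $3$ are all $\leq0$}.

\subsection{Properties of odd tiles}

Call a triangle \term{large} if $k\geq2$, or if $k=1$ and its labels are $\geq1$. Call it \term{small} otherwise. Duality exchanges large and small.

\begin{proposition}\label{prop:odd}
The triangles of a diagram are all large or all small. Of the two diagrams of an assembly, one is large and the other is small.
\end{proposition}
\begin{proof}
Since $|k-\ell|\leq1$, two adjacent triangles of different kinds would include one of size $1$. By duality we may assume that this one is large, so $k=1$ and $c,c'\geq1$. Then \eqref{eq:jump} gives $\ell=2$, unless $d'=2$, in which case $\ell=1$. Either way the neighbour is large. This proves the first claim. Taking $c=2$, it also shows that a large diagram contains a triangle of size at least $2$.

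Suppose that the yellow diagram is large. Then $r\geq1$ on every edge, so the yellow hexes are isolated. Hence the blue diagram has no size above $1$, and it is small.

Suppose that both diagrams are small. Then each hex forms the cluster of a triangle with at least two labels $-1$, and it touches the hexes of the other colour that carry these labels. No hex carries the label $-1$ twice. So the number $N(t)$ of hexes centred in a disk of radius $t$ satisfies $N(t+2)\geq2N(t)$. This is impossible, as $N$ grows at most quadratically.
\end{proof}

In a Spectre tiling, the tiles at the vertices of the large diagram are called \term{odd}, and the others \term{even}. The hexes of odd tiles are isolated.

\begin{corollary}\label{cor:exist}
Spectre tilings exist.
\end{corollary}
\begin{proof}
Let $D_0$ have no arrows. Its upward triangles have size $2$ and labels $(1,1,1)$, and its downward triangles have size $3$ and labels $(0,0,0)$. Every edge has $r=3$ and $a+\tilde a=1+2$. So $D_0$ is a large, doubly periodic diagram, with one vertex and one defect per period.

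Let $D_n$ be a large, doubly periodic diagram, possibly reflected, with one defect and at least $2^n$ vertices per period. It has $r\geq1$ everywhere, so it comes from a doubly periodic assembly $\mathcal A_n$ with one bare hex per period. There are two triangles per vertex, each with a non-empty cluster. So the other diagram of $\mathcal A_n$ has at least $2^{n+1}$ vertices per period. It is small, and we let $D_{n+1}$ be its dual.

The area of a period of $\mathcal A_n$ tends to infinity. Hence the assemblies $\mathcal A_{2n}$, which are unreflected, contain larger and larger disks without a bare hex. Only finitely many edge-to-edge patches of a given radius exist around a vertex. A diagonal argument yields an assembly without bare hexes, and Proposition~\ref{prop:pieces} applies.
\end{proof}

\subsection{Substitution system}

Let $\T$ be a Spectre tiling and $D$ its large diagram, which we may assume to be the yellow one. Then $D^*$ is small and has no defect, so it comes from a reflected Spectre tiling $\T^*$. The odd tiles of $\T$ correspond to the even tiles of $\T^*$, with the same arrows. Conversely, the dual of the small diagram of any reflected tiling defines a Spectre tiling. So $\T^*\mapsto\T$ is a bijection between tilings up to translation, and it commutes with rotations. We call it $\sigma$, and we now describe it on the tiles.

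In a small diagram without defects, $a$ vanishes except on the side $0\to-1$ of each triangle of size $1$. Call these edges \term{special}. The odd tile in such a triangle forms a \term{couple} with the even tile at the end of this side, whose arrow lies on the special edge. The odd hex is the corner hex at the label $-1$ of the even one, and it is glued on the incoming side. So all couples are congruent, and they are disjoint. The remaining even tiles are called \term{singles}. Singles and couples are the \term{blocks} of the tiling.

In $D$, the special edges of $D^*$ are the sides $2\to1$ of the triangles of size $1$. By \eqref{eq:jump}, each faces a side $0\to-1$ of a triangle of size $2$. On all other edges $s=3-r^*=3$. By \eqref{eq:rsm}, it follows that
\begin{equation}\label{eq:two}
\text{on a non-special side of a triangle of size $2$ of $D$,}\qquad c\leq0\iff c'=2.
\end{equation}

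For an odd tile of $\T$, let $P_9$ be the patch formed by this tile and by the tiles of the following hexes:
\begin{itemize}
\item the corner hex, at each of its five corners with label different from $2$;
\item the second hex along the outgoing side, at each of its three corners with label $\leq0$ (these corners are in triangles of size at least $2$).
\end{itemize}
Let $P_8$ be $P_9$ without the corner hex of label $-1$ and its tile.

The positions of these hexes relative to the odd tile are fixed by the words $A_c$. Their gluings are fixed by Lemma~\ref{lem:glue}. Indeed a second hex is either a middle hex or, by \eqref{eq:two}, a corner hex with label $2$ or $-1$, and in both cases it is glued on the side along which we reached it. So $P_9$ and $P_8$ are two fixed patches, up to rotation and translation.

\begin{proposition}\label{prop:sub}
Replace each single of $\T^*$ by the $P_9$, and each couple by the $P_8$, around the corresponding odd tile of $\T$.
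\begin{enumerate}
\item[(i)] These patches partition $\T$, and no other partition into copies of $P_9$ and $P_8$ exists.
\item[(ii)] Each patch consists of one couple and $7$ or $6$ singles.
\item[(iii)] The relative position of two blocks determines that of their patches, and conversely, independently of the tiling.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) We check that each hex of each cluster of $D$ is taken once. In size $1$, it is taken by the corner labelled $1$. In size $3$, all labels are $\leq0$ and no side is special, so each corner takes its corner hex and the next middle hex. In size $2$, consider the hex at the end of a side $c\to c'$. By \eqref{eq:two}, the corner $c$ takes it exactly when $c'=2$ or the side is special. These are exactly the cases in which the corner $c'$ does not take it.

For uniqueness, note that the tiles of $P_8$ other than the central one include two adjacent hexes. So in any copy of $P_8$ or $P_9$ they are even, and the central tile is odd. Thus in any partition each odd tile is the centre of one patch, which contains its $P_8$. The ninth tile of a $P_9$ determines the centre, so it is the ninth tile for no other centre. It must therefore be included exactly when it lies in no $P_8$.

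(ii) In a couple, the rhomb of the even tile shares a side with the odd hex, because $B_{-1}=E=R'$. In $D$, this rhomb is therefore an $R$ that begins a chain, at a corner labelled $0$. It is glued to the corner hex there, which belongs to $P_8$.

(iii) Along an edge of direction $u$, the vector between the centres of the two hexes is $\sqrt3\,u+W$ in $\T$ and $\sqrt3\,u+W^*$ in $\T^*$, where
\[ W=u(s+r\bar\rho+m\rho),\qquad W^*=u(s^*+r^*\rho+m\bar\rho). \]
By Proposition~\ref{prop:dual}, $W=3(1+\bar\rho)u+\rho^2W^*$. Sum this along a path in the lattice. The vector between two even hexes of $\T^*$ is $y+g$, and the vector between the corresponding odd hexes of $\T$ is $y+b$, where
\begin{equation}\label{eq:byg}
y\in\sqrt3\,\Z[\rho]\subset i\Z[\rho],\qquad g,b\in\Z[\rho],\qquad b=\sqrt3\,(1+\bar\rho)\,y+\rho^2g.
\end{equation}
Since $i\Z[\rho]\cap\Z[\rho]=\{0\}$, each of $y+g$ and $y+b$ determines the other. Orientations are given by the arrows, which are the same in both tilings.
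\end{proof}

Up to normalisation, \eqref{eq:byg} is the relation $b=3y+jg$ of \cite{Ch}.

\subsection{Hierarchical structure}

By Proposition~\ref{prop:sub}, $\sigma$ can be applied to any set of blocks of a reflected tiling, and the result is a set of blocks whose shape does not depend on the surrounding tiling. The \term{supertiles} of level $1$ are $P_9$ and $P_8$. Those of level $n+1$ are the images under $\sigma$ of the reflected supertiles of level $n$. So there are two at each level. Each supertile of level $n+1$ is subdivided into $8$ or $7$ supertiles of level $n$, and one of level $n$ has at least $7^n$ tiles.

A \term{hierarchy} of a tiling is a sequence $\Pi_1,\Pi_2,\dots$ of partitions of its tiles such that each member of $\Pi_n$, subdivided by $\Pi_{n-1},\dots,\Pi_1$, is a copy of a supertile of level $n$ with its subdivisions.

\begin{corollary}\label{cor:hier}
Every Spectre tiling has exactly one hierarchy.
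\end{corollary}
\begin{proof}
By Proposition~\ref{prop:sub}(i), there is exactly one choice for $\Pi_1$, and its members correspond to the blocks of $\T^*$. By (iii), a set of members of $\Pi_1$ is a supertile of level $n+1$ if and only if the corresponding blocks form a reflected supertile of level $n$, and subdivisions correspond. So the choices of $\Pi_1,\dots,\Pi_{n+1}$ for $\T$ are in bijection with the choices of the first $n$ partitions for $\T^*$. By induction on $n$, for tilings of both handednesses, there is exactly one.
\end{proof}

\begin{corollary}\label{cor:nonper}
No Spectre tiling has a translation period.
\end{corollary}
\begin{proof}
Draw diagrams with edges of length $\sqrt3$. A period of $\T$ splits uniquely as $y+b\in i\Z[\rho]\oplus\Z[\rho]$. As in \eqref{eq:byg}, $y$ is the translation that it induces on the large diagram. Exchanging the colours, $b$ is the one it induces on the small diagram. Both have length at least $\sqrt3$.

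Write $y=\sqrt3\,(pu+qu\rho)$ with integers $p,q\geq0$. In $D$ we have $r=s=2$ on the special edges. On the others $s=3$, so $r\geq2$ by \eqref{eq:sr}. The component of $W$ along $u$ is $s+r/2+m/2\geq2$ for an edge of direction $u$, and $s/2+r-m/2\geq2$ for an edge of direction $u\rho$. Hence
\[|b|\geq2(p+q)\geq\tfrac{2}{\sqrt3}\,|y|.\]
Now $y$ preserves $D^*$, so $\T^*$ has a period that induces $y$ on its \emph{small} diagram. Repeating the argument, the lengths shrink geometrically while staying at least $\sqrt3$, which is absurd.
\end{proof}

This proves the main theorem, given the two proofs below.

\section{Deferred proofs}

\subsection{The lattice of ribbons}\label{ss:pf-lattice}

Here we prove Proposition~\ref{prop:lattice}.

\begin{proof}
\emph{Ribbons cross.} Each piece of a ribbon of direction $u$ advances it by at least $1/2$ along $u$. So the ribbon is a graph over the line $\mathbb Ru$, and separates the plane in two. Group each rhomb with the next square, and add to each $E$ the hex it is glued to. In any finite stretch of the ribbon, all but a bounded number of pieces are then lone hexes or belong to complete groups. Their displacements are
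\[ \sqrt3\,u,\qquad (1+\bar\rho)u,\qquad (1+\rho+\sqrt3)u, \]
at angles $0\dg$, $-30\dg$ and $15\dg$ from $u$. So the ribbon stays within a bounded distance of a double cone of width $45\dg$, with one end in each half. The same holds for blue ribbons. If two directions differ by $60\dg$, $90\dg$ or $120\dg$, the double cones meet only at their apex. The two ends of one ribbon then lie on opposite sides of the other, and the ribbons cross.

The yellow ribbons form three families, of directions $1$, $\rho^2$, $\rho^4$. Two of the same family are disjoint. Two of different families can only cross at the centre of a yellow hex, where a ribbon of the third family passes too. They always cross in the same sense, hence exactly once.

\emph{There are enough ribbons.} Every hex borders a quadrilateral, so the number of quadrilaterals in a disk grows quadratically with the radius. The number in a single ribbon grows at most linearly. So there are infinitely many yellow ribbons. Suppose that they are all in one family. Then there is no yellow hex, and these ribbons contain squares. The blue ribbon through such a square is perpendicular to the family. It crosses infinitely many yellow ribbons and contains no rhomb, contradicting alternation. So two families are non-empty, and then all three are.

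\emph{Numbering.} Number the ribbons of each family from right to left, by intervals $I_0,I_1,I_2$ of $\Z$. A ribbon meets all those of another family, in order. So when we move to the next hex on a ribbon of direction $1$, $\rho^2$ or $\rho^4$, the three numbers $(\alpha,\beta,\gamma)$ of the hex change by
\[(0,-1,1),\qquad(1,0,-1)\qquad\text{or}\qquad(-1,1,0).\]
The sum $\alpha+\beta+\gamma$ is thus constant, and we may assume that it is $0$. Whenever two of $\alpha,\beta,\gamma$ lie in their intervals and the sum is $0$, so does the third, since the two ribbons cross.

One of the intervals contains two consecutive integers. The other two are then stable under adding $\pm1$, so they equal $\Z$, and so does the first. The hexes therefore correspond to all the integer triples of sum $0$, with the adjacencies of the triangular lattice and the same cyclic order at each vertex. Following the boundary of a complementary region, we go around a triangle of the lattice. As the graph is connected and infinite, the region is the inside of that triangle.
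\end{proof}

\subsection{From a diagram to an assembly}\label{ss:pf-converse}

Here we prove the converse statement in Proposition~\ref{prop:diagram}. We may use Proposition~\ref{prop:dual} and the remark after it, which only concern diagrams.

\begin{proof}
\emph{Placing the pieces.} On each side of a triangle, $r\geq0$ by (D2). Also $s\geq k+[c\geq1]$, which is at least the $r$ of the previous side. So Lemma~\ref{lem:word} gives a chain. The two triangles along an edge give the same chain, as they agree on $r$, on $s$, and on the signs and gluings at both ends. By Lemma~\ref{lem:cluster}, the chains close up around each triangle. We can therefore place in the plane a yellow hex for each vertex, a chain for each edge and a cluster for each triangle. The oriented boundaries of all these pieces cancel, side by side.

\emph{They tile.} Multiply all blue vectors by $\lambda\in[0,1]$. The boundaries still cancel. A vertex at lattice distance $n$ from a base vertex is reached by $n$ edges of two directions $u$ and $u\rho$. Along the bisector of these directions, each edge contributes $3/2$ through the hexes, and its blue steps contribute non-negatively. So the two hexes are at distance at least $3n/2$, and the family of pieces is locally finite, uniformly in $\lambda$.

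The number of pieces covering a generic point does not change when we cross a side, so it is a constant integer. It is the total area of the pieces within a fixed disk of area $1$, so it is continuous in $\lambda$. For $\lambda=0$ only the yellow hexes remain, and they form a honeycomb. The number is therefore $1$, and for $\lambda=1$ we get an edge-to-edge tiling.

\emph{The signs match.} On yellow sides this is Lemma~\ref{lem:word}. Consider the blue sides inside a triangle whose sides have directions $U=\{u,u\rho^2,u\rho^4\}$, and orient the boundary of each piece anticlockwise. A side of a rhomb has its direction in $U$, and a side of a square in $-U$. Give the sides of the blue hexes the signs $+$ and $-$ by the same rule. Two sides facing each other then have opposite signs.

\emph{Gluing.} Glue each $E$ to its yellow hex. Let each blue hex choose an $R$ as in Lemma~\ref{lem:glue}(i)--(iii). By (D2), the number of choices made on a chain equals its number $r$ of rhombs $R$. We must check that they are distinct.

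Attribute the choice of a corner hex to the end of the chain at its corner, and that of a middle hex to the start of its side. Number the $R$'s from the end with labels $(d',c)$. Recall that $k=3$ forces $c\leq0$. The choices attributed to this end are the following.
\[
\begin{array}{c|l|l}
(d',c)&\text{first }R&\text{second }R\\\hline
(-1,2)&\text{corner hex }d'\text{, if }\ell\geq2&\\
(2,1)&\text{corner hex }c\text{, if }k\geq1&\text{corner hex }d'\text{, if }\ell\geq2\\
(1,0)&\text{corner hex }c\text{, if }k\geq1&\text{middle hex, if }k=3\\
(0,1)&\text{corner hex }c\text{, if }k\geq1&\\
(0,-1)&\text{middle hex, if }k=3&
\end{array}
\]
Since $|k-\ell|\leq1$, the second $R$ is only chosen when the first is. So the choices at each end form an initial segment, without repetition. The two segments have total length $r$, hence each $R$ is chosen exactly once.

Finally, a bare blue hex is alone in its cluster. A bare yellow hex comes from a defect, and then all chains are non-empty by hypothesis. So bare hexes are isolated, and we have an assembly with the given diagram.
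\end{proof}

\end{document}
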